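\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\dual}{\langle}{\rangle}

\begin{document}

\title{A Trotter--Kato theorem for strong Feller semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

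\begin{abstract}
Budde, Dobrick, Gl\"uck and Kunze proved that a monotone limit of sub Markovian strong Feller semigroups is strong Feller if its resolvent maps $\one$ to a continuous function. We extend this to sequences that are not monotone. If the resolvents converge pointwise, then so do the semigroups, provided that their short-time transition probabilities do not become mutually singular. We also give necessary and sufficient conditions for pointwise convergence and for convergence in total variation. Under a similar non-singularity condition for nearby starting points and a local stochastic continuity condition, the strong Feller property of the limit is still decided by the single function $R(\lambda)\one$.

The results yield a dominated convergence theorem for strong Feller semigroups, and they apply to elliptic operators whose coefficients, potentials and domains all vary. Counterexamples show that the thresholds in our conditions are optimal.
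\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Convergence of semigroups}

For strongly continuous contraction semigroups, the Trotter--Kato theorem \cite[Sect.\ III.4]{en} reduces strong convergence of the semigroups to strong convergence of their resolvents. For weak convergence this reduction fails in general \cite{es10}, although it survives for self-adjoint semigroups \cite{simon, cte18}.

For transition semigroups on a Polish space $E$, a natural mode of convergence is pointwise convergence on the space $B_b(E)$ of bounded Borel functions. Budde, Dobrick, Gl\"uck and Kunze \cite{bdgk} studied it for sub Markovian semigroups $T_n$ whose resolvents $R_n(\lambda)$ are \emph{monotone} in $n$ for every $\lambda>0$. Their main result \cite[Thm.\ 4.3]{bdgk} says that the limit semigroup $T$, with resolvent $R$, is strong Feller if
\begin{enumerate}[(A)]
\item every $T_n$ is strong Feller, and
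\item $R(\lambda)\one$ is continuous for some $\lambda>0$.
\end{enumerate}
Monotonicity is used there twice: to obtain convergence of the semigroups, and to pass from the function $\one$ to all other functions.

\subsection*{Theoretical contributions}

We replace monotonicity in both places. Let $k_n(t,x)$ be the transition probabilities of $T_n$, and assume (A). Suppose only that, for one $\lambda>0$, the sequence $R_n(\lambda)f$ converges pointwise for all $f\in B_b(E)$. We show that $T_n(t)f$ then converges pointwise for all $t>0$ and $f\in B_b(E)$ as soon as
\begin{equation}\label{eq.zerotwo}
\limsup_{t\downarrow0}\ \limsup_{n,j\to\infty}\ \norm{k_n(t,x)-k_j(t,x)}<2\qquad(x\in E),
\end{equation}
where the norm is that of total variation. The left-hand side never exceeds $2$, and it is $0$ for a monotone sequence. So the whole range below $2$ is allowed, and at $2$ the conclusion fails. Condition \eqref{eq.zerotwo} is a special case of Theorem~\ref{t.tk}, which gives necessary and sufficient conditions both for pointwise convergence and for convergence in total variation.

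Our main result, Theorem~\ref{t.main}, shows that (B) remains equivalent to the strong Feller property of $T$, point by point. It covers monotone sequences, and hence contains \cite[Thm.\ 4.3]{bdgk}. It also covers all convergent sequences whose short-time transition probabilities from points near $x$ stay near $x$ and do not become mutually singular. In particular, it applies to sequences dominated by a stochastically continuous sub Markovian semigroup (Corollary~\ref{c.dominated}).

We also sharpen the monotone case itself (Proposition~\ref{p.monotone}). There the semigroups need only be uniformly bounded. Moreover, an increasing sub Markovian limit is strong Feller \emph{without} (B), outside a set that none of its transition probabilities charges.

The main step is to obtain regularity in time that is uniform in $n$. We cut a time interval into many steps of random length and condition on the positions visited. The step lengths then become independent, and \eqref{eq.zerotwo} forces many of them to have bounded densities. Their sum is therefore insensitive to small shifts.

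\subsection*{An application}

We consider operators $\operatorname{div}(a_n\nabla)-V_n$ on open sets $\Omega_n\subseteq\R^d$. The coefficients $a_n$ are measurable and uniformly elliptic, while $V_n\ge0$ and $\Omega_n$ are arbitrary. Pointwise convergence of one resolvent implies pointwise convergence of the semigroups for all bounded Borel data, and (B) characterizes the strong Feller property of the limit.

\subsection*{Related literature}

The closest earlier work is \cite{bdgk}. For Brownian motion killed in varying ways, convergence was studied through stopping times by Baxter, Chacon and Jain \cite{bcj} and by Baxter, Dal Maso and Mosco \cite{bdm}. Corollary~\ref{c.dominated} is an abstract result in the same spirit. Convergence of semigroups on vectors not covered by the Trotter--Kato theorem is a theme of \cite{bob}. For a single semigroup, Kusuoka, Kuwae and Matsuura \cite{kkm} derive the strong Feller property from that of the resolvent under analyticity assumptions, and Schilling and Wang \cite{sw} characterize it by locally uniform absolute continuity.

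Our proofs adapt several classical ideas. Condition \eqref{eq.zerotwo} is modelled on the zero--two law of Ornstein and Sucheston \cite{os}. Lemma~\ref{l.chain} combines a splitting in the manner of Nummelin \cite{num} with the Fourier method for local limit theorems. Lemma~\ref{l.one} uses the reduction of oscillation familiar from elliptic regularity theory. The short-time comparison with a strong Feller semigroup in Corollary~\ref{c.dominated} and Proposition~\ref{p.monotone} follows an idea of Chung \cite{chung}.

\subsection*{Organization of the article}

Section~\ref{sec.prelim} fixes notation. The convergence theorem is proved in Section~\ref{sec.conv} and the results on the strong Feller property in Section~\ref{sec.sf}. Section~\ref{sec.ex} contains the counterexamples and Section~\ref{sec.app} the application.

\section{Preliminaries on semigroups of kernel operators}\label{sec.prelim}

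Let $E$ be a Polish space, and let $C_b(E)$ consist of the continuous functions in $B_b(E)$. We write $f_n\weak f$ for bounded pointwise convergence. Measures are finite Borel measures, $\dual{\mu,f}=\int f\,\ud\mu$, and $\norm{\mu}=\abs{\mu}(E)$. Every signed measure $\sigma$ satisfies
\begin{equation}\label{eq.jordan}
\norm{\sigma}=2\norm{\sigma^+}-\sigma(E).
\end{equation}

By a \emph{semigroup} we mean a family $T=(T(t))_{t>0}$ of operators $T(t)f(x)=\dual{k(t,x),f}$ on $B_b(E)$ with $T(t+s)=T(t)T(s)$, where the $k(t,x)$ are positive measures and $T(t)f(x)$ is jointly measurable in $(t,x)$. Except in Proposition~\ref{p.monotone}, all semigroups are \emph{sub Markovian}, that is, $\norm{k(t,x)}\le1$. Kernel operators act on measures from the right, so that $\dual{\mu T(t),f}=\dual{\mu,T(t)f}$. The pseudo-resolvent $R(\lambda)f=\int_0^\infty e^{-\lambda t}T(t)f\,\ud t$ is defined pointwise for $\lambda>0$. Splitting this integral at $t$ gives
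\begin{equation}\label{eq.res}
T(t)R(\lambda)\le e^{\lambda t}R(\lambda),\qquad
\norm{R(\lambda)f-T(t)R(\lambda)f}_\infty\le2t\norm{f}_\infty .
\end{equation}
We call $T$ \emph{stochastically continuous} if $T(t)f\weak f$ as $t\downarrow0$ for all $f\in C_b(E)$.

We say that $T$ is \emph{strong Feller at $x$} if $T(t)f$ is continuous at $x$ for all $t>0$ and $f\in B_b(E)$, and \emph{strong Feller} if this holds at every point. In the latter case $x\mapsto k(t,x)$ is norm continuous, because a product of two positive strong Feller operators is ultra Feller \cite[\S1.5]{revuz}.

We say that $T$ \emph{has densities} if there is a positive measure $m$ with $k(t,x)\ll m$ for all $t$ and $x$. The densities can then be chosen jointly measurable \cite[V.58]{dm}, and countably many such semigroups have a common measure $m$. Every strong Feller semigroup has densities. Indeed, let $(x_j)$ be dense in $E$ and put $m=\sum_{i,j}2^{-i-j}k(1/i,x_j)$. If $m(A)=0$, then $T(1/i)\one_A=0$ for all $i$ by continuity, and so $T(t)\one_A=0$ for all $t$.

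\begin{lem}\label{l.setwise}
Let $\rho_n$ be positive measures that converge setwise, that is, $\rho_n(A)$ has a finite limit $\rho(A)$ for every Borel set $A$.
\begin{enumerate}[\upshape(i)]
\item The limit $\rho$ is a measure, and $\dual{\rho_n,f}\to\dual{\rho,f}$ for $f\in B_b(E)$. If $\rho_n\ll m$ for all $n$, then $\sup_n\norm{(\rho_n-Cm)^+}\to0$ as $C\to\infty$.
\item If $(g_n)$ is bounded in $B_b(E)$, then $\limsup_n\dual{\rho_n,g_n}\le\dual{\rho,\limsup_ng_n}$. In particular, $g_n\weak g$ implies $\dual{\rho_n,g_n}\to\dual{\rho,g}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the Vitali--Hahn--Saks--Nikod\'ym theorem \cite[Sect.\ 4.6]{bog}. By (i), the upper limit in (ii) is at most $\dual{\rho,\sup_{n\ge j}g_n}$ for every $j$. Now let $j\to\infty$.
\end{proof}

\section{A convergence theorem without monotonicity}\label{sec.conv}

The following assumption is in force throughout this section.

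\begin{hyp}\label{h.main}
For each $n\in\N$, $T_n$ is a sub Markovian semigroup that has densities, for instance a strong Feller semigroup. Its kernels are $k_n(t,x)$ and its pseudo-resolvent is $R_n$. For some $\lambda>0$, the limit $R(\lambda)f=\lim_nR_n(\lambda)f$ exists pointwise for every $f\in B_b(E)$.
\end{hyp}

We fix this $\lambda$ and a common measure $m$. By Lemma~\ref{l.setwise}, $R(\lambda)$ is a kernel operator. A Borel set $A$ is \emph{negligible} if $R(\lambda)\one_A=0$, and \emph{a.e.}\ means outside a negligible set.

To treat convergence and continuity together, we let the initial distribution depend on $n$. A sequence $(\mu_n)$ of probability measures is \emph{admissible}, with limit the probability measure $\mu$, if
\[
\rho_n:=\mu_nR_n(\lambda)\ \longrightarrow\ \rho:=\mu R(\lambda)\quad\text{setwise}.
\]
The constant sequence $\mu_n=\mu$ is always admissible.

\begin{lem}\label{l.weakstar}
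If $(\mu_n)$ is admissible and $f\in B_b(E)$, then the functions $\varphi_n(t)=\dual{\mu_nT_n(t),f}$ converge weak$^*$ in $L^\infty(0,\infty)$ to a limit that depends only on $\mu$ and $f$. In particular, $R(\alpha)f=\lim_nR_n(\alpha)f$ exists pointwise for all $\alpha>0$ and defines a pseudo-resolvent $R$.
\end{lem}

\begin{proof}
Repeated use of Lemma~\ref{l.setwise}(ii) gives, for $j=0,1,\dots$,
\[
\int_0^\infty t^je^{-\lambda t}\varphi_n(t)\,\ud t=j!\,\dual{\rho_n,R_n(\lambda)^jf}\to j!\,\dual{\rho,R(\lambda)^jf}.
\]
The functions $t^je^{-\lambda t}$ span a dense subspace of $L^1(0,\infty)$, since Laplace transforms are analytic and determine the function. This proves the first claim. For the second take $\mu_n=\delta_x$. The resolvent identity passes to the limit by Lemma~\ref{l.setwise}(ii).
\end{proof}

We call $R$ \emph{non-degenerate} if $\alpha R(\alpha)f\to f$ a.e.\ as $\alpha\to\infty$ for every $f\in C_b(E)$. The pseudo-resolvent of a stochastically continuous semigroup has this property.

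\begin{lem}\label{l.projection}
For every $f\in B_b(E)$ there is $f_0\in B_b(E)$ such that $\norm{f_0}_\infty\le\norm f_\infty$, $R(\lambda)(f-f_0)=0$, and $\alpha R(\alpha)f\to f_0$ in $L^1(\mu R(\lambda))$ as $\alpha\to\infty$ for every probability measure $\mu$. If $R$ is non-degenerate, one can take $f_0=f$.
\end{lem}

\begin{proof}
For $\alpha>\lambda$ the resolvent identity gives
\[
\alpha R(\alpha)R(\lambda)=\frac{\alpha}{\alpha-\lambda}\big(R(\lambda)-R(\alpha)\big).
\]
This operator is dominated by $\frac\alpha{\alpha-\lambda}R(\lambda)$ and tends to $R(\lambda)$ in norm as $\alpha\to\infty$. Put $m_0=mR(\lambda)$. If $m_0(A)=0$, then $R(\lambda)\one_A$ vanishes $m$-almost everywhere. Hence $R(\alpha)R(\lambda)\one_A=0$ for all $\alpha$, and $A$ is negligible. So the $m_0$-null sets are exactly the negligible sets.

By the domination above and Jensen's inequality, the operators $\alpha R(\alpha)$, $\alpha\ge2\lambda$, are uniformly bounded on $L^2(m_0)$. As this space is reflexive, the ergodic theorem for pseudo-resolvents \cite[Sect.\ VIII.4]{yos} shows that they converge strongly to an operator $P$. Let $f_0$ be a version of $Pf$ bounded by $\norm f_\infty$. Since $\mu R(\lambda)\ll m_0$, bounded convergence in $m_0$-measure implies convergence in $L^1(\mu R(\lambda))$. For $\mu=\delta_x$ this gives $R(\lambda)f_0(x)=\lim_\alpha R(\lambda)\alpha R(\alpha)f(x)=R(\lambda)f(x)$. If $R$ is non-degenerate, then $P$ is the identity on the dense subspace $C_b(E)$, and so $P=I$.
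\end{proof}

Our substitute for monotonicity is the following quantity. For $c\in[1,\infty]$ put
\begin{equation}\label{eq.theta}
\theta_c(t,x)=\inf_{\nu}\ \limsup_{n\to\infty}\norm{(k_n(t,x)-\nu)^+},\qquad
\theta_c(x)=\limsup_{t\downarrow0}\theta_c(t,x),
\end{equation}
where $\nu$ runs through the finite positive measures with $\norm\nu\le c$. Thus $\theta_c$ measures how much mass cannot be covered by a measure of mass $c$ that is independent of $n$. We have $0\le\theta_\infty\le\theta_1\le1$, and $\theta_c(t,x)\downarrow\theta_\infty(t,x)$ as $c\uparrow\infty$.

Only the absolutely continuous part of $\nu$ matters, and $L^1(m)$ is separable. So the infimum may be taken over a fixed sequence of measures $\nu\ll m$. Consequently $\theta_c(t,x)$ is jointly measurable. Choosing the first member of this sequence that comes within $\eps$ of the infimum gives an \emph{$\eps$-minimizer} that is measurable in $(t,x)$ and takes countably many values.

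\begin{rem}\label{r.theta}
(a) Suppose that $k_n(t,x)\le\nu$ for all $n$, where $\norm\nu\le c$ and $1\le c<\infty$. Testing with $\nu/c$ gives $\theta_1(t,x)\le1-1/c$. In particular, $\theta_1=0$ if $(T_n)$ is monotone or is dominated by a sub Markovian semigroup.

(b) Test with $\nu=k_j(t,x)$, where $j\to\infty$ along a subsequence on which the mass tends to its upper limit. Then \eqref{eq.jordan} gives
\[
2\theta_1(t,x)\le\limsup_{n,j\to\infty}\norm{k_n(t,x)-k_j(t,x)}.
\]
Hence \eqref{eq.zerotwo} implies $\theta_1<1$.
\end{rem}

The next two lemmas contain the smoothing argument. For $\eta\in(0,1]$, $J\in\N$ and $r\in[0,1]$ put
\[
q_\eta=\tfrac12\big(1+\cos\tfrac{\pi\eta}4\big)<1,\qquad
\Phi(\eta,J,r)=\sqrt{(J+1)/\eta}\ \max\{2\pi r,\,2q_\eta^{J-1}\}.
\]

\begin{lem}\label{l.fourier}
Let $\phi=\phi_1*\dots*\phi_J$, where each $\phi_i$ is a probability density that is bounded by $1/(\eta\ell)$ and supported in an interval of length $\ell$. Then $\norm{\phi(\cdot+r)-\phi}_1\le\Phi(\eta,J,r/\ell)$ for $0\le r\le\ell$.
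\end{lem}

\begin{proof}
By scaling we may take $\ell=1$. Let $\abs\zeta\ge2\pi$, and choose $\gamma$ such that $\abs{\hat\phi_i(\zeta)}=\int\phi_i(u)\cos(\zeta u+\gamma)\,\ud u$. An interval of length $1$ is covered by at most $\abs\zeta/\pi$ periods of this cosine. Hence its points $u$ with $\operatorname{dist}(\zeta u+\gamma,2\pi\mathbb Z)<\pi\eta/4$ form a set of measure at most $\eta/2$. This set carries at most half the mass of $\phi_i$, so $\abs{\hat\phi_i(\zeta)}\le q_\eta$. Therefore
\[
\abs{e^{i\zeta r}-1}\,\abs{\hat\phi(\zeta)}\le\max\{2\pi r,2q_\eta^{J-1}\}\,\abs{\hat\phi_1(\zeta)}\qquad\text{for all }\zeta\in\R .
\]
We have $\norm{\phi_1}_2^2\le1/\eta$, and $\phi(\cdot+r)-\phi$ is supported in an interval of length $J+1$. Plancherel's theorem and the Cauchy--Schwarz inequality give the claim.
\end{proof}

\begin{lem}\label{l.chain}
Let $T$ be any sub Markovian semigroup with kernels $k(s,y)\ll m$. Let $\mu$ be a probability measure and $\rho=\int_0^\infty e^{-\lambda s}\mu T(s)\,\ud s$. Fix $t>0$, $\delta\in(0,\frac12)$, $c\in[1,\infty)$ and $N,L\in\N$. Put $h=t/(2N)$ and divide $I=[h,2h)$ into $L$ half-open cells of length $\ell=h/L$. For $s\in I$ and $y\in E$ let $\kappa(s,y)\ll m$ be a positive measure of mass at most $c$, measurable in $y$ and constant in $s$ on each cell. Define
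\[
B=\Big\{y\in E:\frac1h\int_I\norm{(k(s,y)-\kappa(s,y))^+}\,\ud s>1-2\delta\Big\},
\]
\[
\beta=\frac6{\delta^2N}+\frac{4e^{\lambda t}}t\rho(B),\qquad \eta=\frac\delta{c+1},\qquad J=\lceil\delta N/4\rceil .
\]
Then, for $0\le f\in B_b(E)$ and $0\le r\le\ell$,
\begin{align}
\dual{\mu T(t),f}&\le\beta\norm f_\infty+\frac{e^{2\lambda t}}{\eta\ell}\dual{\rho,f},\label{eq.ui}\\
\norm{\mu T(t+r)-\mu T(t)}&\le2\beta+\Phi(\eta,J,r/\ell).\label{eq.shift}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1: Splitting the kernels.} Make $T$ Markovian on $\bar E=E\cup\{\partial\}$ by sending the lost mass to an absorbing point $\partial$. Let $p(s,y,z)$ be the density of the extended kernel with respect to $\bar m=m+\delta_\partial$. Let $w(s,y,z)$ be the density of $\kappa(s,y)+\delta_\partial$, where $\kappa(s,\partial)=0$. We take $w$ finite and constant in $s$ on each cell. For $y\in\bar E\setminus B$,
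\[
\frac1h\int_I\int_{\bar E}p\wedge w\,\ud\bar m\,\ud s\ge2\delta .
\]
Put $a(s,y,z)=(p\wedge w)(s,y,z)$ if the mean of $(p\wedge w)(\cdot,y,z)$ over the cell containing $s$ is at least $\eta w(s,y,z)$, and $a(s,y,z)=0$ otherwise. The discarded part contributes at most $\eta(c+1)=\delta$. Hence
\begin{equation}\label{eq.success}
\frac1h\int_I\int_{\bar E}a(s,y,z)\,\bar m(\ud z)\,\ud s\ge\delta\qquad(y\in\bar E\setminus B).
\end{equation}
Moreover, if $a(\cdot,y,z)$ has positive integral over a cell, then its normalization to a probability density on that cell is bounded by $1/(\eta\ell)$.

\emph{Step 2: A Markov chain with marked steps.} Let $Y_0$ have law $\mu$. For $i=1,\dots,N$ choose $(\tau_i,Y_i,\xi_i)\in I\times\bar E\times\{0,1\}$ as follows. Given the past, its density with respect to $\ud s\otimes\bar m$ is $a(s,Y_{i-1},z)/h$ on $\{\xi_i=1\}$ and $(p-a)(s,Y_{i-1},z)/h$ on $\{\xi_i=0\}$. Put $H_i=\tau_1+\dots+\tau_i$ and $H=H_N$, so that $H<t$. The $\tau_i$ are independent and uniform on $I$. Given $\tau_1,\dots,\tau_i$, the law of $Y_i$, restricted to $E$, is $\mu T(H_i)$.

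The sum of the densities of $H_1,\dots,H_N$ at a point $s$ equals
\[
h^{-1}\,\bbE\,\#\{0\le i<N:s-H_i\in I\}.
\]
This is at most $h^{-1}$, since every step has length at least $h$. So the number $Z$ of indices $0\le i<N$ with $Y_i\in B$ satisfies
\[
\bbE Z\le1+\frac1h\int_0^t(\mu T(s))(B)\,\ud s\le1+\frac{2Ne^{\lambda t}}t\rho(B).
\]
Let $\pi_i$ be the conditional probability of $\{\xi_i=1\}$ given the past. If $Z\le N/2$, then $\sum_i\pi_i\ge\delta N/2$ by \eqref{eq.success}. The martingale $\sum_i(\xi_i-\pi_i)$ has variance at most $N/4$. By the inequalities of Markov and Chebyshev, the event $G=\{\sum_i\xi_i\ge J\}$ satisfies
\[
1-\bbP(G)\le\frac2N+\frac{4e^{\lambda t}}t\rho(B)+\frac4{\delta^2N}\le\beta .
\]

\emph{Step 3: Conditioning.} Let $\mathcal G$ be the $\sigma$-algebra generated by all $Y_i$, all $\xi_i$, and the cells containing the $\tau_i$. The joint density of the chain is a product of factors, each of which involves only one $\tau_i$. Hence the $\tau_i$ are independent given $\mathcal G$. If $\xi_i=1$, the conditional density of $\tau_i$ is supported in a cell and bounded by $1/(\eta\ell)$, by Step 1. On $G$, the conditional density of $H$ is thus the convolution of a probability measure with a density as in Lemma~\ref{l.fourier}. It is therefore bounded by $1/(\eta\ell)$, and a shift by $r$ changes it by at most $\Phi(\eta,J,r/\ell)$ in $L^1$.

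For $f\in B_b(E)$ put $F(u,y)=T(t-u)f(y)$ if $u<t$ and $y\in E$, and $F(u,y)=0$ otherwise. By the semigroup law,
\[
\dual{\mu T(t+r),f}=\bbE F(H-r,Y_N)\qquad(r\ge0).
\]
Both $Y_N$ and $G$ are $\mathcal G$-measurable, so conditioning on $\mathcal G$ gives \eqref{eq.shift}. For $f\ge0$ it also gives
\[
\dual{\mu T(t),f}\le\beta\norm f_\infty+\frac1{\eta\ell}\,\bbE\int_0^tF(u,Y_N)\,\ud u .
\]
The last expectation is at most $e^{\lambda t}\,\bbE\int_0^\infty e^{-\lambda s}\dual{\mu T(H+s),f}\,\ud s\le e^{2\lambda t}\dual{\rho,f}$. This proves \eqref{eq.ui}.
\end{proof}

We now apply this lemma to all $T_n$ with one choice of parameters.

\begin{prop}\label{p.uniform}
Let $(\mu_n)$ be admissible, $0<t<b$ and $\eps>0$.
\begin{enumerate}[\upshape(i)]
\item If $\theta_\infty<1$ a.e., there is a constant $C$ such that, for all large $n$,
\[
\dual{\mu_nT_n(s),f}\le\eps\norm f_\infty+C\dual{\rho_n,f}\qquad(t\le s\le b,\ 0\le f\in B_b(E)).
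\]
\item If $\theta_1<1$ a.e., there is $r_0>0$ such that, for all large $n$,
\[
\norm{\mu_nT_n(s+r)-\mu_nT_n(s)}\le\eps\qquad(s\ge t,\ 0\le r\le r_0).
\]
\end{enumerate}
\end{prop}

\begin{proof}
By the semigroup law, contractivity and \eqref{eq.res}, it suffices to treat $s=t$. Let $c_0=\infty$ in case (i) and $c_0=1$ in case (ii), and let $\eps'>0$. Write $\bar\theta_{c,N}(y)$ for the mean of $\theta_c(\cdot,y)$ over $I=[t/(2N),t/N)$. We choose $\delta,N,c,L$ in this order.

Since $\limsup_N\bar\theta_{c_0,N}<1$ holds $\rho$-almost everywhere, there is $\delta\in(0,\frac13)$ such that $\rho\{\bar\theta_{c_0,N}\ge1-3\delta\}<\eps'$ for all large $N$. Fix such an $N$, large enough that also
\[
6/(\delta^2N)<\eps'\quad\text{and}\quad\Phi(\delta/2,\lceil\delta N/4\rceil,0)<\eps' .
\]
In case (ii) put $c=1$, so that $\eta=\delta/2$. In case (i) take a finite $c$ so large that $\rho\{\bar\theta_{c,N}\ge1-3\delta\}<\eps'$.

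Let $\kappa_0(s,y)$ be a measurable $\delta/2$-minimizer for $\theta_c(s,y)$, and let $\kappa(\cdot,y)$ arise from $\kappa_0(\cdot,y)$ by averaging over each of $L$ cells. For every $y$, the mean of $\norm{\kappa(\cdot,y)-\kappa_0(\cdot,y)}$ over $I$ tends to $0$ as $L\to\infty$. Fix $L$ such that this mean is at most $\delta/2$ outside a set of $\rho$-measure less than $\eps'$.

Let $B_n$ and $\beta_n$ be the objects of Lemma~\ref{l.chain} for $T_n$, $\mu_n$ and $\kappa$. By Fatou's lemma, a point outside the two exceptional sets lies in only finitely many $B_n$. Lemma~\ref{l.setwise}(ii) gives $\limsup_n\rho_n(B_n)<2\eps'$. Hence $\beta_n\le(1+8e^{\lambda t}/t)\eps'$ for large $n$. If $\eps'$ is small enough, (i) now follows from \eqref{eq.ui}, and (ii) follows from \eqref{eq.shift} with $r_0$ so small that $\Phi(\delta/2,J,r_0/\ell)<\eps'$.
\end{proof}

We can now characterize convergence of the semigroups.

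\begin{thm}\label{t.tk}
Under Hypothesis~\ref{h.main} the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $T_n(t)f$ converges pointwise for all $t>0$ and $f\in B_b(E)$.
\item $\theta_\infty<1$ a.e., and $T_n(t)g\weak0$ for all $t>0$ and $g\in\ker R(\lambda)$.
\end{enumerate}
They hold if $\theta_1<1$ a.e. They also hold if $\theta_\infty<1$ a.e.\ and $R$ is non-degenerate.

When they hold, the limit is a sub Markovian semigroup $T$ with densities, whose pseudo-resolvent is $R$. For every admissible $(\mu_n)$ and every $f\in B_b(E)$,
\begin{equation}\label{eq.conv}
\dual{\mu_nT_n(t),f}\to\dual{\mu T(t),f}
\end{equation}
uniformly for $t$ in compact subsets of $(0,\infty)$, and the limit is continuous in $t$.

Finally, $k_n(t,x)$ converges in total variation for all $t$ and $x$ if and only if $\theta_1=0$ a.e. In that case \eqref{eq.conv} is also uniform in $\norm f_\infty\le1$.
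\end{thm}

\begin{proof}
\emph{Step 1: Sufficiency.} Assume (ii) or one of the two other sufficient conditions. Fix an admissible sequence, a function $f$ with $\norm f_\infty\le1$, and $0<a<b$. With $\varphi_n$ as in Lemma~\ref{l.weakstar}, put
\[
\varphi_n^\alpha(t)=\dual{\mu_nT_n(t),\alpha R_n(\alpha)f}=\alpha\int_0^\infty e^{-\alpha r}\varphi_n(t+r)\,\ud r .
\]
For fixed $\alpha$ these functions are $2\alpha$-Lipschitz and converge pointwise by Lemma~\ref{l.weakstar}. So they converge uniformly on $[a,b]$. We claim that
\begin{equation}\label{eq.claim}
\lim_{\alpha\to\infty}\ \limsup_{n\to\infty}\ \sup_{[a,b]}\abs{\varphi_n-\varphi_n^\alpha}=0 .
\end{equation}
If $\theta_1<1$ a.e., this is immediate from Proposition~\ref{p.uniform}(ii). In the other two cases write $f=f_0+g$ as in Lemma~\ref{l.projection}. Then $T_n(a/2)g\weak0$, either by (ii) or because $g=0$. Proposition~\ref{p.uniform}(i), used on $[a/2,b]$, gives for $t\in[a,b]$ and large $n$
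\begin{align*}
\abs{\varphi_n(t)-\varphi_n^\alpha(t)}
&\le\dual{\mu_nT_n(t-a/2),\abs{T_n(a/2)g}}+\dual{\mu_nT_n(t),\abs{f_0-\alpha R_n(\alpha)f}}\\
&\le4\eps+C\dual{\rho_n,\abs{T_n(a/2)g}+\abs{f_0-\alpha R_n(\alpha)f}} .
\end{align*}
By Lemma~\ref{l.setwise}(ii), the right-hand side tends to $4\eps+C\dual{\rho,\abs{f_0-\alpha R(\alpha)f}}$. Letting $\alpha\to\infty$ and then $\eps\to0$ proves \eqref{eq.claim}.

Thus $\varphi_n$ converges uniformly on $[a,b]$ to a continuous function. By Lemma~\ref{l.weakstar} this function depends only on $\mu$ and $f$. Taking $\mu_n=\delta_x$ gives (i), and comparing $(\mu_n)$ with the constant sequence $\mu$ gives \eqref{eq.conv}.

\emph{Step 2: Necessity.} Assume (i). By Lemma~\ref{l.setwise}, the limits $T(t)$ are kernel operators with kernels $k(t,x)\ll m$, they satisfy the semigroup law, and $\theta_\infty(t,x)=0$ for all $t$ and $x$. Clearly $T$ is measurable and has the pseudo-resolvent $R$. The constant sequence $T,T,\dots$ satisfies Hypothesis~\ref{h.main} with $\theta_1=0$. By Step 1, $t\mapsto T(t)g(x)$ is therefore continuous for all $g$ and $x$. If $R(\lambda)g=0$, then $R(\alpha)g=0$ for all $\alpha$, and so $T(t)g=0$ for all $t$. This proves (ii).

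\emph{Step 3: Total variation.} If $k_n(t,x)$ converges in norm, then testing with the limit gives $\theta_1(t,x)=0$. Conversely, let $\theta_1=0$ a.e. Fix $t$, and put $\nu_n=\mu_nT_n(t)$ and $\nu=\mu T(t)$. Then $\nu_n\to\nu$ setwise. Moreover $\nu$ vanishes on negligible sets, because $(\mu T(\cdot))(A)$ is continuous.

For $s>0$ let $\kappa(y)$ be a countably valued $s$-minimizer for $\theta_1(s,y)$. Let $K$ be the associated kernel operator and $g_n(y)=\norm{(k_n(s,y)-\kappa(y))^+}$. Scheff\'e's lemma, applied on the countable partition into level sets of $\kappa$, shows that $\norm{\nu_nK-\nu K}\to0$. Since $K$ is sub Markovian, \eqref{eq.jordan} gives
\[
\norm{\nu_nT_n(s)-\nu_nK}\le2\dual{\nu_n,g_n}+\norm{\nu_n}-\norm{\nu_nT_n(s)} .
\]
With Lemma~\ref{l.setwise}(ii) we obtain
\[
\limsup_n\norm{\nu_n-\nu K}\le2\dual{\nu,\theta_1(s,\cdot)+s}+2\limsup_n\norm{\nu_nT_n(s)-\nu_n}.
\]
As $s\downarrow0$, the first term tends to $0$ by dominated convergence and the second by Proposition~\ref{p.uniform}(ii). So $(\nu_n)$ is a Cauchy sequence in norm, and its limit is $\nu$. The estimate in Proposition~\ref{p.uniform}(ii) passes to $\mu T$. Comparing with finitely many times then makes the convergence uniform on compact time intervals.
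\end{proof}

\section{The strong Feller property for the limit semigroup}\label{sec.sf}

We say that $u_n\to u$ \emph{continuously at $x$} if $u_n(y)\to u(x)$ as $n\to\infty$ and $y\to x$. Here and below $y=x$ is allowed. If $u_n\to u$ pointwise on $E$ and continuously at $x$, then $u$ is continuous at $x$.

Suppose that the semigroups converge and that $R_n(\lambda)f\to R(\lambda)f$ continuously at $x$ for \emph{all} $f\in B_b(E)$. Then $(\delta_{x_n})$ is admissible whenever $x_n\to x$, so \eqref{eq.conv} shows that $T$ is strong Feller at $x$. The following hypothesis allows us to test only $f=\one$.

\begin{hyp}\label{h.local}
Hypothesis~\ref{h.main} and the equivalent assertions of Theorem~\ref{t.tk} hold; for the latter, \eqref{eq.zerotwo} is sufficient. Moreover, $x\in E$ is a point at which one of the following conditions is satisfied:
\begin{enumerate}[(1)]
\item The $T_n$ are strong Feller and form a monotone sequence.
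\item For every open neighbourhood $U$ of $x$,
\begin{equation}\label{eq.normal}
\lim_{t\downarrow0}\ \limsup_{n\to\infty,\ y\to x}k_n(t,y)(E\setminus U)=0,
\end{equation}
and
\begin{equation}\label{eq.overlap}
\liminf_{t\downarrow0}\ \limsup_{n\to\infty,\ y,z\to x}\norm{k_n(t,y)-k_n(t,z)}<2 .
\end{equation}
\item $R(\lambda)\one(x)=0$.
\end{enumerate}
\end{hyp}

For monotone strong Feller sequences the first sentence of this hypothesis is automatic, by Remark~\ref{r.theta}(a).

\begin{lem}\label{l.one}
Assume Hypothesis~\ref{h.local}. If $R_n(\lambda)\one\to R(\lambda)\one$ continuously at $x$, then $R_n(\lambda)f\to R(\lambda)f$ continuously at $x$ for every $f\in B_b(E)$.
\end{lem}

\begin{proof}
We may assume $0\le f\le\one$. Put $u_n=R_n(\lambda)f$, $v_n=R_n(\lambda)\one$ and $v=R(\lambda)\one(x)$. If $v=0$, the claim follows from $0\le u_n\le v_n$.

In case (1), suppose that the sequence increases. Each $u_j$ is continuous, so the lower limit of $u_n(y)$ as $n\to\infty$ and $y\to x$ is at least $\sup_ju_j(x)=R(\lambda)f(x)$. The same holds for $\one-f$. Since $v_n(y)\to v$, the claim follows. For a decreasing sequence use upper limits.

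It remains to treat case (2) with $v>0$. As $u_n(x)\to R(\lambda)f(x)$, it suffices to show that
\[
\omega:=\limsup_{n\to\infty,\ y,z\to x}\abs{u_n(y)-u_n(z)}
\]
vanishes. Choose $\delta\in(0,1)$ such that the left-hand side of \eqref{eq.overlap} is less than $2-2\delta$, and let $\eps>0$. There is an open neighbourhood $U$ of $x$ such that, for large $n$, the oscillation of $u_n$ on $U$ is at most $\omega+\eps$ and $\abs{v_n-v}\le\eps$ on $U$. Next choose $t<\eps$ such that
\[
k_n(t,y)(E\setminus U)\le\eps,\qquad\norm{k_n(t,y)-k_n(t,z)}\le2-2\delta
\]
for large $n$ and all $y,z\in U$ close to $x$.

The constants in $O(\eps)$ below depend only on $\lambda$ and $v$. Applying \eqref{eq.res} to $v_n$ gives $v=v\,k_n(t,y)(U)+O(\eps)$. Hence $k_n(t,y)(U)=1+O(\eps)$. Let $w_n$ be the midpoint of the range of $u_n$ on $U$. Applying \eqref{eq.res} to $u_n$ gives
\[
u_n(y)=w_n+\int_U(u_n-w_n)\,\ud k_n(t,y)+O(\eps).
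\]
Subtract the same formula for $z$. Since $\abs{u_n-w_n}\le(\omega+\eps)/2$ on $U$, we obtain $\omega\le(1-\delta)(\omega+\eps)+O(\eps)$. Thus $\omega=0$.
\end{proof}

This leads to our main result.

\begin{thm}\label{t.main}
Assume Hypothesis~\ref{h.local}, and let $k(t,y)$ be the kernels of the limit semigroup $T$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $R(\lambda)\one$ is continuous at $x$.
\item $T$ is strong Feller at $x$.
\item $\norm{k(t,y)-k(t,x)}\to0$ as $y\to x$, uniformly for $t$ in compact subsets of $(0,\infty)$.
\end{enumerate}
If $R_n(\lambda)\one\to R(\lambda)\one$ continuously at $x$, then these assertions hold, and
\begin{equation}\label{eq.diag}
T_n(t)f(x_n)\to T(t)f(x)\qquad(x_n\to x,\ f\in B_b(E))
\end{equation}
uniformly for $t$ in compact subsets of $(0,\infty)$. If also $\theta_1=0$ a.e., then \eqref{eq.diag} is uniform in $\norm f_\infty\le1$ as well.
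\end{thm}

\begin{proof}
If $R_n(\lambda)\one\to R(\lambda)\one$ continuously at $x$, then (i) holds. By Lemma~\ref{l.one}, $(\delta_{x_n})$ is admissible with limit $\delta_x$. So the statements about \eqref{eq.diag} follow from Theorem~\ref{t.tk}.

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i). We first show that $R(\lambda)f$ is continuous at $x$ for every $f\in B_b(E)$. In case (1), $R_n(\lambda)\one$ lies between $R_j(\lambda)\one$ and $R(\lambda)\one$ for $n\ge j$. It therefore converges continuously at $x$, and Lemma~\ref{l.one} applies. Conditions (2) and (3) pass from $(T_n)$ to the constant sequence $T,T,\dots$, because the total variation norm is lower semicontinuous under setwise convergence. In these cases we apply Lemma~\ref{l.one} to the constant sequence.

Consequently, if $x_n\to x$, then $(\delta_{x_n})$ is admissible for the constant sequence. For that sequence $\theta_1=0$, so the last part of Theorem~\ref{t.tk} yields (iii).
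\end{proof}

In the situation of \cite[Thm.\ 4.3]{bdgk} the semigroups are monotone by \cite[Thm.\ 3.4]{bdgk}, so case (1) contains that theorem. Case (2) gives a dominated convergence theorem, in which the dominating semigroup need not preserve continuity.

\begin{cor}\label{c.dominated}
Let $T_n$ be strong Feller semigroups with $T_n(t)\le S(t)$ for all $n$ and $t$, where $S$ is a sub Markovian semigroup. Assume that, for some $\lambda>0$, $R_n(\lambda)f$ converges pointwise for every $f\in C_b(E)$. Then there is a semigroup $T$ such that $\norm{k_n(t,x)-k(t,x)}\to0$ for all $t$ and $x$. If $S$ is stochastically continuous, then $T$ is strong Feller at a point $x$ if and only if $R(\lambda)\one$ is continuous at $x$.
\end{cor}

\begin{proof}
For fixed $x$, the measures $\delta_xR_n(\lambda)$ are dominated by one finite measure, and $C_b(E)$ is dense in its $L^1$-space. So Hypothesis~\ref{h.main} holds. Since $\theta_1=0$, Theorem~\ref{t.tk} gives the convergence.

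Let $S$ be stochastically continuous, with kernels $k_S$, and let $R(\lambda)\one(x)>0$. We verify condition (2) of Hypothesis~\ref{h.local}. Choose $j$ such that the continuous function $w=R_j(\lambda)\one$ is positive at $x$. As $t\downarrow0$ we have $T_j(t)w(x)\to w(x)$ by \eqref{eq.res}, and
\[
\abs{T_j(t)w(x)-w(x)T_j(t)\one(x)}\le\big(S(t)\abs{w-w(x)}\big)(x)\to0 .
\]
Hence $\eps_t:=1-T_j(t)\one(x)\to0$. Now $\norm{k_S(t,y)-k_j(t,y)}\le1-T_j(t)\one(y)$, and $k_j(t,\cdot)$ is norm continuous. Therefore
\[
\limsup_{y\to x}\norm{k_S(t,y)-k_S(t,x)}\le2\eps_t .
\]
Since $k_S(t,x)(E\setminus U)\to0$, this gives \eqref{eq.normal}. It also gives \eqref{eq.overlap}, because
\[
\norm{k_n(t,y)-k_n(t,z)}\le\norm{k_S(t,y)\vee k_S(t,z)}\le1+\norm{k_S(t,y)-k_S(t,z)} .\qedhere
\]
\end{proof}

We return to monotone sequences, for which more is true.

\begin{prop}\label{p.monotone}
Let $(T_n)$ be a monotone sequence of positive strong Feller semigroups with $\norm{T_n(t)}\le M$ for all $n$ and $t$. Let $T$ be its pointwise limit, with kernels $k$ and pseudo-resolvent $R$, and put $D(t,x)=\limsup_{y\to x}\norm{k(t,y)-k(t,x)}$.
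\begin{enumerate}[\upshape(i)]
\item For all $t,\lambda>0$ and $x\in E$,
\[
D(t,x)\le\frac{M\lambda}{1-e^{-\lambda t}}\ \limsup_{y\to x}\abs{R(\lambda)\one(y)-R(\lambda)\one(x)} .
\]
\item Let $M=1$ and let the sequence be increasing. Put $\chi=\lim_{s\downarrow0}T(s)\one$ and $E_0=\{\chi=1\}$. Then $D(t,x)\le1-\chi(x)$, so $T$ is strong Feller at every point of $E_0$. Moreover, $E_0$ is a $G_\delta$-set and $k(t,x)(E\setminus E_0)=0$ for all $t>0$ and $x\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
The limit is a semigroup by Lemma~\ref{l.setwise}, and $k_n(s,x)\to k(s,x)$ in norm by monotonicity. In the increasing case,
\[
k(s,x)-k(s,y)\le\big(k(s,x)-k_n(s,x)\big)+\big(k_n(s,x)-k_n(s,y)\big).
\]
As $k_n(s,\cdot)$ is norm continuous, the positive part of the left-hand side tends to $0$ as $y\to x$. By \eqref{eq.jordan},
\begin{equation}\label{eq.mass}
\norm{k(s,y)-k(s,x)}=T(s)\one(y)-T(s)\one(x)+o(1)\qquad(y\to x).
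\end{equation}
In the decreasing case the same holds with the opposite sign on the right. Integrate against $e^{-\lambda s}\,\ud s$ over $(0,\infty)$ and use dominated convergence. Since $\norm{k(t,y)-k(t,x)}\le M\norm{k(s,y)-k(s,x)}$ for $s<t$, this gives (i).

In the situation of (ii), \eqref{eq.mass} gives $D(t,x)\le1-T(s)\one(x)$ for all $s<t$. Now let $s\downarrow0$. The function $\chi=\sup_{s,n}T_n(s)\one$ is lower semicontinuous, so $E_0$ is a $G_\delta$-set. Finally, the continuity in time from Theorem~\ref{t.tk} gives $T(t)\chi=\lim_{s\downarrow0}T(t+s)\one=T(t)\one$. Hence $k(t,x)$ is carried by $E_0$.
\end{proof}

Thus an increasing sub Markovian limit always restricts to a strong Feller semigroup on the Polish space $E_0$, and (B) has to be checked only outside $E_0$. Under \cite[Hyp.\ 4.5]{bdgk} one has $E_0=E$, so (B) is then automatic.

\section{Counterexamples}\label{sec.ex}

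In all examples the $T_n$ are strong Feller and satisfy Hypothesis~\ref{h.main}. In the first three, $E=\R/2\pi\mathbb Z$. We first show that the bounds $\theta_1<1$, $\theta_\infty<1$ and \eqref{eq.zerotwo} cannot be relaxed, however well the resolvents converge.

\begin{example}\label{ex.viscosity}
Let $T_n$ be generated by $n^{-1}\partial_x^2+\partial_x$. The Fourier multipliers $(\lambda+j^2/n-ij)^{-1}$ of $R_n(\lambda)$ converge in $\ell^2(\mathbb Z)$ to $(\lambda-ij)^{-1}$. So $R_n(\lambda)$ converges in operator norm to the resolvent of the rotation semigroup, which is non-degenerate and maps $B_b(E)$ into $C_b(E)$. But the absolutely continuous measures $k_n(t,x)$ concentrate at the point $x+t$. Hence they do not converge setwise, and $\theta_\infty=\theta_1=1$. On $C_b(E)$ the semigroups converge to the rotation semigroup, which is not strong Feller.
\end{example}

The next example shows that the condition on $\ker R(\lambda)$ in Theorem~\ref{t.tk}(ii) is needed. It also shows that the upper limit as $t\downarrow0$ in \eqref{eq.zerotwo} and \eqref{eq.theta} cannot be replaced by a lower limit.

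\begin{example}
Let $T_n$ be generated by $\partial_x^2+b_n\partial_x$ with $b_n=2\pi\,n!$. As before, $R_n(\lambda)$ converges in norm, now to $\lambda^{-1}$ times the projection onto the constants. For fixed $t$ the densities are bounded uniformly in $n$, so $\theta_\infty=0$. For rational $t$ the sequence $k_n(t,x)$ is eventually constant. However, $(T_n(t)\cos)(0)=e^{-t}\cos(b_nt)$ cannot converge for all $t$, because the functions $\cos(b_nt)$ are orthogonal and of equal norm in $L^2(0,1)$.
\end{example}

Convergence in total variation can fail when $\theta_1$ is arbitrarily small.

\begin{example}
For $0<\eps<1$ let $k_n(t,x)=(1+\eps\cos ny)\,\ud y/2\pi$ for all $t$ and $x$. Then $\theta_1\le\eps$. The kernels converge setwise to the uniform distribution, but not in norm.
\end{example}

Finally, neither part of condition (2) in Hypothesis~\ref{h.local} can be omitted.

\begin{example}
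(a) Let $E_1=\{0\}\cup\{1/j:j\in\N\}$. Put $k_n(t,y)=\delta_y$ for $y\ge1/n$ and $k_n(t,y)=\delta_0$ otherwise. The kernels converge in norm to those of the identity semigroup, which is not strong Feller at $0$, although $R(\lambda)\one$ is constant. At $x=0$ condition \eqref{eq.normal} holds, while the left-hand side of \eqref{eq.overlap} equals $2$.

(b) Add two isolated absorbing points $a$ and $b$ to $E_1$. For $y\in E_1$ now put $k_n(t,y)=\frac12\delta_a$ if $y\ge1/n$ and $k_n(t,y)=\frac12\delta_b$ otherwise. The kernels converge in norm, $R(\lambda)\one$ is continuous and \eqref{eq.overlap} holds. Yet $T(t)\one_{\{a\}}$ is discontinuous at $0$. The sequence is dominated by the Markovian semigroup that sends every $y\in E_1$ to $\frac12(\delta_a+\delta_b)$. So stochastic continuity cannot be dropped from Corollary~\ref{c.dominated} either.
\end{example}

\section{Application: Elliptic operators on varying domains}\label{sec.app}

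Fix $\Lambda\ge1$. For each $n$ let $a_n$ be a measurable function on $\R^d$ whose values are symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. The operator $\operatorname{div}(a_n\nabla)$ generates a Markovian semigroup $S_n$, the transition semigroup of a diffusion $X^n$. Its kernel satisfies Aronson's estimates \cite{aronson, stroock}
\begin{equation}\label{eq.aronson}
C^{-1}t^{-d/2}e^{-C\abs{x-y}^2/t}\le p_n(t,x,y)\le Ct^{-d/2}e^{-\abs{x-y}^2/(Ct)},
\end{equation}
with a constant $C\ge1$ that depends only on $d$ and $\Lambda$.

Let $T_n$ be any semigroups with $T_n(t)\le S_n(t)$. The main example is
\[
T_n(t)f(x)=\bbE_x\Big[e^{-\int_0^tV_n(X^n_s)\,\ud s}f(X^n_t);\ X^n_s\in\Omega_n\text{ for all }s\in[0,t]\Big],
\]
where $\Omega_n$ is an arbitrary open set and $V_n\ge0$ an arbitrary Borel function. It realizes $\operatorname{div}(a_n\nabla)-V_n$ with Dirichlet conditions on $\Omega_n$. These semigroups need not be comparable with one another, nor strong Feller on $\R^d$.

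\begin{thm}\label{t.elliptic}
Suppose that, for some $\lambda>0$, $R_n(\lambda)f$ converges pointwise for every continuous $f$ with compact support. Then there is a semigroup $T$, with pseudo-resolvent $R$, such that $T_n(t)f\weak T(t)f$ for all $t>0$ and $f\in B_b(\R^d)$. It is strong Feller at $x$ if and only if $R(\lambda)\one$ is continuous at $x$. If $R_n(\lambda)\one$ converges locally uniformly to a continuous function, then $T_n(t)f(x)\to T(t)f(x)$ uniformly on compact subsets of $(0,\infty)\times\R^d$.
\end{thm}

\begin{proof}
By the upper bound in \eqref{eq.aronson}, the measures $k_n(t,x)$ are dominated by a Gaussian measure that is independent of $n$ and has mass $c=C(\pi C)^{d/2}$. So the $T_n$ have densities, and the convergence of the resolvents extends to $B_b(\R^d)$ as in Corollary~\ref{c.dominated}. Remark~\ref{r.theta}(a) gives $\theta_1\le1-1/c<1$, and Theorem~\ref{t.tk} applies. The upper bound also gives \eqref{eq.normal} at every point.

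Let $y$ and $z$ lie in the ball of radius $\sqrt t$ about $x$. By the lower bound, $p_n(t,y,\cdot)$ and $p_n(t,z,\cdot)$ are both at least $C^{-1}e^{-4C}t^{-d/2}$ on that ball. Their minimum thus has integral at least some $\delta>0$ that depends only on $d$ and $C$. Hence
\[
\norm{k_n(t,y)-k_n(t,z)}\le\int_{\R^d}p_n(t,y,u)\vee p_n(t,z,u)\,\ud u\le2-\delta,
\]
which gives \eqref{eq.overlap}. The remaining claims follow from Theorem~\ref{t.main}.
\end{proof}

\begin{rem}
Let $S$ be the semigroup that \cite[Thm.\ 6.3]{bdgk} associates with an elliptic operator with unbounded coefficients. It is sub Markovian and stochastically continuous. So Corollary~\ref{c.dominated} applies to every sequence of strong Feller semigroups below $S$ whose resolvents converge, whether or not it is monotone. By \cite[Thm.\ 3.2]{bdgk}, the domination can be checked on the resolvents.
\end{rem}

\end{document}
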